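# The Strongest Source for Symmetron Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetron force exerted by a dense body depends on its shape. We determine how large this force can be made at a given distance $d$ from all matter. In the regime of the electrostatic analogy we prove that, among sources of every shape and density, the unique optimum is a thin spherical bowl of half-angle $37.6^\circ$ centered on the test particle. It is 40% stronger than the best sphere, whereas a prolate ellipsoid pointed at the particle is always weaker than that sphere. If the density is limited, the optimum is still unique and is an axisymmetric umbrella. For the full nonlinear equation we derive an explicit upper bound on the force, valid for every Compton wavelength and every vacuum chamber. The bowl attains the bound through first order in the ratio of $d$ to the Compton wavelength. For axisymmetric sources kept behind a plane, a flat disk is exactly optimal in the nonlinear theory. We also give the counterparts of the bowl and the disk for the chameleon.

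## I. Introduction

In 2004 Khoury and Weltman showed that a scalar field coupled to matter can escape local tests of gravity if dense bodies screen it [1]. Their chameleon was followed by the symmetron of Hinterbichler and Khoury [2], which is screened by the restoration of a broken symmetry. Jones-Smith and Ferrer recognized that a screened body acts on the chameleon as a conductor acts on the electrostatic potential [3]. Ogden, Brown, Mathur and Rovelli established the analogy for the symmetron in the two limits of strong and weak screening, neglecting the scalar potential outside the source [4]. They found a lightning rod effect and proposed that the analogy be used to look for geometries that enhance the force.

The problem of finding the best geometry was raised for the chameleon by Burrage, Copeland and Stevenson [5] and has since been studied numerically. Ref. [6] sampled a family of axisymmetric shapes and left the maximum gain open; its numerical values were later revised in ref. [7]. The closest work to ours is by Briddon, Burrage, Moss and Tamosiunas [8]. They maximized the chameleon force at a fixed distance from an axisymmetric source with a genetic algorithm, which repeatedly produced small umbrella-like shapes. As they point out, such a search covers only a finite-dimensional family. To our knowledge no shape has been proved optimal for this problem in either model.

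Our principal result is the following. Let $\phi$ be any bounded static solution of the nonlinear symmetron equation. Suppose that no matter and no domain wall lies within a distance $d$ of a test particle. Then its acceleration obeys

$$
|\mathbf a|\le a_0\,\frac{\phi_0^2}{M^2d}\left[1+2\sqrt2\,C_*\,\mu d+\tfrac23(\mu d)^2\right]. \tag{1}
$$

Here $\mu$ and $M$ are the mass parameters of the model and $\phi_0$ is the vacuum field. The constants $a_0\approx0.2078$ and $C_*\approx0.4034$ are fixed by eq. (12) below. Nothing is assumed about the shape, symmetry or screening of the matter, which may include the walls of a vacuum chamber. Neither $a_0$ nor the coefficient of $\mu d$ can be lowered. For $\mu d=0$ the unique optimal source is the spherical bowl whose electrostatics was solved by Kelvin [9].

We also solve two constrained versions of the problem. For $\mu d=0$ and limited density there is a unique optimal body at every screening strength. It has the form of an umbrella, which offers an explanation for the shapes found in ref. [8]. For arbitrary $\mu d$, the best axisymmetric source behind a plane is a disk.

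A mathematical antecedent is the Schwarz lemma for bounded harmonic functions [10]. At $\mu d=0$ it gives $4/9$ in place of $a_0$, because it does not use the fact that all symmetron charge has one sign. Our other tools are standard: Green's reciprocity, Kato's inequality [11], penalized obstacle problems [12], reflection [13], comparison principles [14] and the crossing of nodal domains in the plane. The main new step is the identity (9), which writes the field at a point as an average over bowls.

The distance $d$ is a natural constraint for atom interferometers, which search for the symmetron by placing atoms near a source in vacuum [15]. Section II introduces the model, treats the sphere and the ellipsoid as benchmarks, and then proves the results above. Section III discusses their scope. Appendix A estimates the error of the electrostatic analogy, and Appendix B verifies the potential of the bowl.

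## II. The Symmetron Model and the Optimal Source

### A. The Model

The static field and the acceleration of a test particle are given by

$$
\nabla^2\phi=\left(\frac{\rho}{M^2}-\mu^2\right)\phi+\lambda\phi^3,\qquad \mathbf a=-\frac{\phi\nabla\phi}{M^2}. \tag{2}
$$

We measure lengths in units of $d$, the field in units of $\phi_0=\mu/\sqrt\lambda$, and accelerations in units of $\phi_0^2/M^2d$. Then

$$
\nabla^2\phi=q\phi-\tfrac12m^2\phi(1-\phi^2),\qquad q=\frac{\rho d^2}{M^2},\quad m=\sqrt2\,\mu d. \tag{3}
$$

The particle is at the origin. We write $r$ for the radius and $t$ for the polar angle. The density $q\ge0$ is bounded and vanishes for $r<1$. We use the maximum principle and standard elliptic regularity freely [16]. In particular, bounded solutions have bounded continuous gradients.

We call a source *isolated* if $q$ has bounded support. Its ground state is the nonnegative minimizer of

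$$
\int d^3x\left[\tfrac12|\nabla\phi|^2+\tfrac12q\phi^2+\tfrac18m^2(1-\phi^2)^2\right] \tag{4}
$$

with $\phi\to1$ at infinity, and it satisfies $0<\phi\le1$. The minimizer is unique, since (4) is strictly convex in $\phi^2$ for $m>0$ and in $\phi$ for $m=0$. Except in section II E, the field of a source means its ground state.

We also admit perfectly screened bowls and disks, on which $\phi=0$. These are limits of ordinary sources. Thicken the sheet on the side away from the particle, send its density to infinity, and then send its thickness to zero. The minimum energies converge in the first limit by monotonicity. They converge in the second because functions vanishing near the sheet are dense among those vanishing on it. By uniqueness the minimizers converge, and by interior regularity so do $\phi(0)$ and $\nabla\phi(0)$.

For a ground state we define

$$
u=1-\phi,\qquad g=\partial_zu(0),\qquad a=\phi(0)\,g,
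$$

so that $a$ is the $z$-component of the acceleration. Until section II F the $z$-axis is chosen along the acceleration.

The *electrostatic regime* is $m=0$. For an isolated source, eq. (3) then gives

$$
u(\mathbf x)=\int\frac{d\sigma(\mathbf y)}{|\mathbf x-\mathbf y|},\qquad \sigma\ge0,\qquad u\le1, \tag{5}
$$

where $d\sigma=q\phi\,d^3y/4\pi$ is supported in $r\ge1$. For a sheet, $\sigma$ is its surface charge. Eq. (5) holds for the conductors and insulators of ref. [4] and for every degree of screening between them.

### B. A Sphere and a Lightning Rod

Let $m=0$ and take a spherically symmetric source of radius $R$ centered at distance $1+R$. Its charge satisfies $Q\le R$ because $u\le1$. Since $u(0)=Q/(1+R)$ and $g=u(0)/(1+R)$,

$$
g\le u(0)\,[1-u(0)],\qquad a\le\tfrac4{27}\approx0.148. \tag{6}
$$

The value $4/27$ is attained by a perfectly screened sphere with $R=1/2$.

Next point a perfectly screened prolate ellipsoid at the particle, with its tip at unit distance. On the axis $u$ is proportional to $\eta$, where $\xi=\coth\eta$ is the distance from the center in units of half the interfocal distance [4]. The derivative $d(1/\eta)/d\xi=\sinh^2\eta/\eta^2$ decreases with $\xi$, so $1/u$ is strictly concave along the axis. Since $1/u=1$ at the tip, we have $g/u(0)^2<1/u(0)-1$.

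Thus (6) holds with strict inequality. At fixed distance, a lightning rod is weaker than the best sphere.

### C. Kelvin's Bowl

#### 1. A sum over bowls

Let $u_\theta$ be the potential of the conducting bowl $r=1$, $t\le\theta$, held at unit potential, and let $\sigma_\theta\ge0$ be its charge. The classical solution [9], verified in Appendix B, is

$$
u_\theta=\sum_{l\ge0}c_l(\theta)\frac{r_<^l}{r_>^{l+1}}P_l(\cos t),\qquad
c_l(\theta)=\frac2\pi\int_0^\theta\cos\frac s2\,\cos\!\left[(l+\tfrac12)s\right]ds. \tag{7}
$$

Here $r_<=\min(r,1)$ and $r_>=\max(r,1)$. The potential and its gradient at the center are

$$
C(\theta)=c_0=\frac{\theta+\sin\theta}{\pi},\qquad E(\theta)=c_1=\frac{\sin\theta\,(1+\cos\theta)}{\pi}. \tag{8}
$$

The function $C$ is also the total charge, and it increases from 0 to 1.

The key identity is

$$
\frac z{r^3}+\frac3r=2\int_0^\pi u_s(\mathbf x)\sin s\,ds\qquad\text{for } r\ge1. \tag{9}
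$$

To prove it, integrate by parts and use $2\cos\frac s2\,(1+\cos s)=3\cos\frac s2+\cos\frac{3s}2$. This gives

$$
2\int_0^\pi c_l(s)\sin s\,ds=\frac2\pi\int_0^\pi\left(3\cos\frac s2+\cos\frac{3s}2\right)\cos\!\left[(l+\tfrac12)s\right]ds=3\delta_{l0}+\delta_{l1}.
$$

These are the Legendre coefficients of the left side of (9).

#### 2. Optimality

Consider any nonzero source obeying (5) with $\phi(0)>0$. Define $\theta\in(0,\pi)$ by $C(\theta)=u(0)$. Integrating (9) against $\sigma$ and using reciprocity,

$$
g+3u(0)=2\int_0^\pi I(s)\sin s\,ds,\qquad I(s)=\int u_s\,d\sigma=\int u\,d\sigma_s. \tag{10}
$$

Since $u_s\le1/r$ for $r\ge1$, the first form of $I$ gives $I(s)\le u(0)=C(\theta)$. Since $u\le1$, the second gives $I(s)\le C(s)$.

For the bowl $\sigma=\sigma_\theta$, the first bound is an equality when $s\ge\theta$ and the second when $s\le\theta$. The bowl therefore maximizes $I(s)$ for every $s$ at once. Hence

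$$
u(0)=C(\theta)\quad\Longrightarrow\quad g\le E(\theta). \tag{11}
$$

Only the bowl gives equality. By continuity of $I$, equality requires $I(\theta)=u(0)$, that is, $\int(1/r-u_\theta)\,d\sigma=0$. The integrand is strictly positive in $r\ge1$ except on the bowl. Thus $\sigma$ lies on the bowl and has total charge $u(0)=C(\theta)$. The Coulomb energy of $\sigma-\sigma_\theta$ is then proportional to

$$
\int u\,d\sigma-2I(\theta)+C(\theta)\le0,
$$

which forces $\sigma=\sigma_\theta$.

It remains to maximize $a=(1-C)E$. From (7), $dE/dC=2\cos\theta-1$. Thus $E$ is concave in $C$, and $\ln a$ is strictly concave in $C$. The unique maximum lies at the root in $(0,\pi)$ of

$$
(2\cos\theta_*-1)(\pi-\theta_*-\sin\theta_*)=\sin\theta_*(1+\cos\theta_*). \tag{12}
$$

This root is $\theta_*\approx0.65685$, or $37.6^\circ$. Write $C_*=C(\theta_*)$, $E_*=E(\theta_*)$, $\phi_*=1-C_*$ and $\kappa_*=2\cos\theta_*-1$. Then $E_*=\kappa_*\phi_*$, and

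$$
C_*\approx0.40345,\quad E_*\approx0.34829,\quad \kappa_*\approx0.58384,\quad a_0\equiv\phi_*E_*\approx0.20777. \tag{13}
$$

*In the electrostatic regime every source has $a\le a_0$, with equality only for the bowl of half-angle $\theta_*$.* The gain over the best sphere is $27a_0/4\approx1.40$.

In the chameleon analogy [3], let $\phi_\infty$ and $\phi_c$ be the ambient and interior fields. Then $u=(\phi_\infty-\phi)/(\phi_\infty-\phi_c)$ obeys (5), but the force is proportional to $g$ alone. By (11) the optimum is the bowl with $\theta=60^\circ$, and

$$
|\nabla\phi|\le\frac{3\sqrt3}{4\pi}\,\frac{\phi_\infty-\phi_c}{d}. \tag{14}
$$

The gain over the best sphere, which has $g=1/4$, is $3\sqrt3/\pi\approx1.65$. The factor 2.45 reported in ref. [8] uses a different benchmark, a sphere of the same volume as the source.

### D. Sources of Limited Density

A real bowl is not perfectly screened if it is thinner than the shell thickness $M/\sqrt\rho$. We therefore keep $m=0$ but require $0\le q\le\bar q$. We show that *for every $\bar q>0$ there is a unique optimal isolated source up to rotation. It has density $\bar q$ and fills a region of the form*

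$$
1<r<r_1,\qquad t<\vartheta(r). \tag{15}
$$

We first maximize $g+\kappa\phi(0)$ for fixed $0<\kappa\le1$. Let $\Omega=\{r>1\}$ and $h=z/r^3-\kappa/r$, and let a subscript $+$ denote the positive part. Among functions vanishing at infinity, the strictly convex functional

$$
\int|\nabla Y|^2\,d^3x+\bar q\int_\Omega(h-Y)_+^2\,d^3x
$$

has a unique minimizer. With $p=h-Y$, it satisfies

$$
-\nabla^2Y=\bar q\,p_+\mathbf 1_\Omega. \tag{16}
$$

Thus $Y\ge0$ is the potential of the charge $d\nu=\bar q\,p_+\mathbf 1_\Omega\,d^3x/4\pi$. Define $U_\kappa=\{\mathbf x\in\Omega:p>0\}$. This set is bounded, because $p\le h$ confines it to $\kappa r<\cos t$.

To find its shape, take a plane through the origin with unit normal $\mathbf n$, where $n_z>0$. Let $\bar{\mathbf x}$ be the mirror image of $\mathbf x$, and consider $D=p(\mathbf x)-p(\bar{\mathbf x})$ in the half-space $\mathbf n\cdot\mathbf x>0$. By (16), $\nabla^2D=cD$ with $0\le c\le\bar q$. The function $D$ vanishes on the plane and at infinity. Near the origin it equals $2n_z\,\mathbf n\cdot\mathbf x/r^3+o(1)$. The maximum principle gives $D>0$.

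Any two points with equal $r$ and unequal $z$ are mirror images in such a plane. Hence $p$ is axisymmetric and strictly decreasing in $t$, and its zero set has zero volume. Moreover, if $p\le0$ on a sphere of radius at least 1 about the origin, then $p\le0$ outside it, since $p$ is subharmonic there. So $U_\kappa$ has the form (15) or is empty.

For any admissible source, reciprocity gives

$$
g-\kappa u(0)=\int p\,d\sigma+\int u\,d\nu=\int d\nu-\frac1{4\pi}\int_\Omega\phi\,(\bar q\,p_+-q\,p)\,d^3x. \tag{17}
$$

The last integrand is nonnegative. Since $\phi>0$, it vanishes almost everywhere exactly when $q=\bar q\,\mathbf 1_{U_\kappa}$. This source is therefore the unique maximizer of $g+\kappa\phi(0)$. Denote its values of $g$ and $\phi(0)$ by $g_\kappa$ and $\phi_\kappa$.

These values are continuous in $\kappa$. Indeed $Z=Y_\kappa-Y_{\kappa'}$ obeys $(-\nabla^2+c)Z=c\,(\kappa'-\kappa)/r$, with $c\ge0$ supported in $\Omega$, so $|Z|\le|\kappa-\kappa'|$. Since the zero set of $p$ has zero volume, $\mathbf 1_{U_\kappa}$ is continuous in $L^1$. Finally, by the maximum principle, the fields of two densities $q$ and $q'$ differ by at most the Coulomb potential of $|q-q'|/4\pi$.

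At $\kappa=1$ the set $U_\kappa$ is empty and $g_\kappa-\kappa\phi_\kappa=-1$. Comparison with any fixed source having $g=g'>0$ gives $g_\kappa-\kappa\phi_\kappa\ge g'-2\kappa$, which is positive for small $\kappa$. We may therefore choose $\kappa$ so that $g_\kappa=\kappa\phi_\kappa$. Every admissible source then satisfies

$$
4\kappa\,\phi(0)\,g\le[g+\kappa\phi(0)]^2\le(g_\kappa+\kappa\phi_\kappa)^2=4\kappa\,\phi_\kappa g_\kappa, \tag{18}
$$

with equality only for $q=\bar q\,\mathbf 1_{U_\kappa}$. This proves the claim.

The search over shapes is thus replaced by one convex problem and the choice of one number. By sections II A and II C, the optimal acceleration increases to $a_0$ as $\bar q\to\infty$.

### E. The Nonlinear Bound

We now prove (1). Let $m>0$, allow $q$ to have unbounded support, and let $\phi$ be any bounded solution of (3) without zeros in $r<1$. It may change sign elsewhere and need not be stable.

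Kato's inequality [11] states that $\nabla^2|\phi|\ge\operatorname{sgn}(\phi)\nabla^2\phi$ as distributions. It shows first that $v=(|\phi|-1)_+$ obeys $\nabla^2v\ge m^2v$. Since $v$ is bounded it must vanish, so $|\phi|\le1$. Now set $u=1-|\phi|$ and $g=\partial_zu(0)$, so that $a=|\phi(0)|\,g$. Kato's inequality gives

$$
\nabla^2u\le S\equiv\tfrac12m^2|\phi|(1-\phi^2), \tag{19}
$$

with equality for $r<1$. The nonlinear term satisfies

$$
0\le S\le S_0\equiv\frac{m^2}{3\sqrt3},\qquad S\le m^2u. \tag{20}
$$

We assume $m\le2$ until the last step.

#### 1. A test function built from bowls

Let angle brackets denote averages over the unit sphere. On that sphere define

$$
W=2\int_0^{\theta_*}u_s\sin s\,ds,\qquad f=\kappa_*-\cos t+W.
$$

Clearly $0\le W\le1-\kappa_*$. Integration by parts, using $dE/dC=2\cos\theta-1$, gives

$$
b\equiv\langle W\rangle=E_*-\kappa_*C_*,\qquad \langle f\rangle=\kappa_*+b=2E_*.
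$$

The identity (9) shows that

$$
f=2\int_{\theta_*}^\pi(1-u_s)\sin s\,ds\ge0.
$$

Extend $f$ to a function $F\ge0$ that is harmonic for $r<1$ and is the decaying solution of $\nabla^2F=m^2F$ for $r>1$. It has finite energy and decays exponentially. The drop in its radial derivative across the sphere is $(\Lambda+T)f$. Here $\Lambda$ multiplies spherical harmonics of degree $l$ by $2l+1$, and $T$ multiplies them by

$$
\tau_l=\frac{m\,K_{l-1/2}(m)}{K_{l+1/2}(m)}.
$$

The recursion for the modified Bessel functions gives $\tau_0=m$ and $\tau_{l+1}=m^2/(2l+1+\tau_l)$. For $m\le2$ it follows that

$$
0\le\tau_l\le\tau_1=\frac{m^2}{1+m}\qquad(l\ge1).
$$

Multiply (19) by $F/4\pi$ and integrate by parts. Using $S\le S_0$ inside the sphere and $S\le m^2u$ outside, we get $0\le\langle u(\Lambda+T)f\rangle+S_0\langle f\rangle/3$. Written out, this is

$$
(3+\tau_1)\langle u\cos t\rangle\le(1+m)\kappa_*\langle u\rangle+\langle u\Lambda W\rangle+\langle uTW\rangle+\tfrac23E_*S_0. \tag{21}
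$$

The function $\Lambda u_s/4\pi$ is the surface charge density of a bowl. Since $u\le1$,

$$
\langle u\Lambda W\rangle=2\int_0^{\theta_*}ds\,\sin s\int u\,d\sigma_s\le b. \tag{22}
$$

The variances of $u$ and $W$ on the sphere are at most $1/4$ and $b(1-\kappa_*-b)$. Separating $l=0$ and applying the Cauchy–Schwarz inequality to the rest,

$$
\langle uTW\rangle\le mb\langle u\rangle+\beta\tau_1,\qquad \beta=\tfrac12\sqrt{b(1-2E_*)}<0.0926. \tag{23}
$$

#### 2. The field at the center

Inside the sphere $\nabla^2u=S$. The Dirichlet Green function of the ball gives

$$
\langle u\rangle=u(0)+\frac1{4\pi}\int_{r<1}\left(\frac1r-1\right)S\,d^3x\le u(0)+\frac{S_0}6,
$$

$$
g=3\langle u\cos t\rangle-\frac1{4\pi}\int_{r<1}\left(\frac1{r^2}-r\right)S\cos t\,d^3x\le3\langle u\cos t\rangle+\frac{3S_0}{16}.
$$

Put $\gamma=1+\tau_1/3$ and $A=\kappa_*+2E_*m=\kappa_*(1+2\phi_*m)$. Combining these two estimates with (21)–(23) yields

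$$
\gamma g+A|\phi(0)|\le2E_*(1+m)+\epsilon,\qquad
\epsilon=\beta\tau_1+S_0\left(\frac{2E_*}3+\frac A6+\frac{3\gamma}{16}\right). \tag{24}
$$

The function $\epsilon/m^2$ is convex in $m$, because $1/(1+m)$ and $\tau_1$ are convex. Its values at $m=0$ and $m=2$ are approximately $0.192$ and $0.191$. Hence $\epsilon\le0.193\,m^2$ throughout, and $\epsilon/2E_*\le0.28\,m^2$.

Apply $4xy\le(x+y)^2$ to the left side of (24), and use $E_*^2/\kappa_*=a_0$ and $(1+m)\gamma=1+m+m^2/3$. The result is

$$
\frac a{a_0}\le\frac{(1+m+0.28m^2)^2}{\gamma\,(1+2\phi_*m)}\le\frac{1+2m+1.28m^2+0.28m^3}{1+2\phi_*m}.
$$

On the other hand,

$$
(1+2\phi_*m)\left(1+2C_*m+\tfrac13m^2\right)=1+2m+\left(4\phi_*C_*+\tfrac13\right)m^2+\tfrac23\phi_*m^3,
$$

and the last two coefficients exceed $1.29$ and $0.39$. Therefore

$$
a\le a_0\left(1+2C_*m+\tfrac13m^2\right). \tag{25}
$$

If $m>2$, apply (25) to the smaller empty ball of radius $2/m$. This gives $a\le a_0(2C_*m+7m/6)$, which implies (25) because $1+m^2/3-7m/6=(m-2)(2m-3)/6\ge0$. Restoring units proves (1) for all $\mu d$.

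Appendix A shows that the nonlinear field of the bowl of half-angle $\theta_*$ produces

$$
a=a_0\left[1+2C_*m+O\!\left(m^2\ln\frac1m\right)\right]. \tag{26}
$$

Thus the first two terms of (1) are sharp. As $m\to0$, no arrangement of sources and walls can improve on this bowl by more than a relative amount $O(m^2\ln(1/m))$.

### F. A Source behind a Plane

Suppose instead that the source must stay in $z\ge1$, for example to leave a clear path for the atoms. Let $\phi_R$ be the field of a perfectly screened disk of radius $R$, centered on the $z$-axis in the plane $z=1$. We show that *for every $m>0$ and every nonzero isolated source in $z\ge1$ that is symmetric about the $z$-axis, some disk gives the same $\phi(0)$ and at least as large an acceleration toward the plane.*

We need a comparison principle of the type in ref. [14]. Call $\psi$ a subsolution if $\nabla^2\psi\ge\frac12m^2(\psi^3-\psi)$. Let $0\le\psi\le1$ be a subsolution in an open set $O$, and let $\chi$ solve the vacuum equation there. Assume both are continuous on $\bar O$, with $\chi>0$ on $\bar O$ and $\chi\to1$ at infinity. If $\psi\le\chi$ on the boundary of $O$, then $\psi\le\chi$ in $O$.

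Otherwise $\psi/\chi$ would attain a maximum $\alpha>1$ inside $O$. At that point the continuous lower bound for $\nabla^2(\psi-\alpha\chi)$ equals $\frac12m^2(\alpha^3-\alpha)\chi^3>0$. Thus $\psi-\alpha\chi$ would be strictly subharmonic near its maximum, which is impossible.

The proof now has three steps.

(i) The field $\phi$ of the source and its mirror image $\bar\phi$ in the plane $z=1$ are subsolutions everywhere. Comparison in $z<1$ gives $\bar\phi\le\phi$ there. Hence $\Phi=\max(\phi,\bar\phi)$ is a positive subsolution, even about the plane, that equals $\phi$ for $z\le1$.

(ii) We can choose $R$ so that $\phi_R(0)=\phi(0)$. Rescaling shows that the minimum energy is continuous in $R$, and uniqueness of the minimizer then makes $\phi_R(0)$ continuous. Off the disk $\phi_R$ is superharmonic, so $1-\phi_R$ is at most the electrostatic potential of the disk. Thus $\phi_R(0)\to1>\phi(0)$ as $R\to0$. As $R\to\infty$, a subsequence converges in $z\le1$ to a vacuum solution that vanishes on the plane. By comparison and the strong maximum principle this limit is strictly below $\phi$. An intermediate $R$ has the required property.

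(iii) Let $w=\Phi-\phi_R$. It is axisymmetric, even about the plane, positive on the disk and zero at the origin. Suppose the source gave a larger acceleration than the disk, so that $\partial_zw(0)<0$. Then $w>0$ at an axial point $P_-$ just below the origin, and $w<0$ at an axial point $P_+$ just above it.

The component of $\{w>0\}$ containing $P_-$ must contain the disk. If it did not, comparison with $\psi=\Phi$ and $\chi=\phi_R$ would give $w\le0$ in it. The component of $\{w<0\}$ containing $P_+$ must reach the plane, necessarily outside the disk. If it did not, comparison with $\psi=\phi_R$ and $\chi=\phi$ would give $w\ge0$ in it.

By the symmetries of $w$ we obtain two paths in the quadrant $x\ge0$, $y=0$, $z\le1$. One has $w>0$ and joins $P_-$ to the center of the disk. The other has $w<0$ and joins $P_+$ to a point of the plane beyond the rim. Their endpoints alternate along the boundary of the quadrant, so the paths must meet. This contradiction proves the claim.

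For $m=0$ the ordinary maximum principle replaces the comparison principle, and no symmetry need be assumed. Averaging $\phi$ over rotations about the axis preserves subharmonicity, harmonicity in $z<1$, and the values of $\phi(0)$ and $g$. A disk with $R=\cot(\omega/2)$ has $\phi(0)=\omega/\pi$ and $g=\sin\omega/\pi$. The sharp bound behind a plane is therefore

$$
a\le\max_{0<\omega<\pi}\frac{\omega\sin\omega}{\pi^2}\approx0.184, \tag{27}
$$

attained at $R\approx0.62$. This is 89% of the value for the bowl.

The same three steps apply to the nonlinear chameleon equation $\nabla^2\phi=V'(\phi)+\rho/M$ with strictly convex $V$, where comparison follows from the monotonicity of $V'$. For axisymmetric sources with $\rho_\infty\le\rho\le\rho_c$, the force is at most that of some disk held at the equilibrium value $\phi_c$.

## III. Conclusion

The shape of a source can enhance the symmetron force at a given distance, but only by a definite amount. In the electrostatic regime the largest gain over the best sphere is a factor of 1.40, and it comes from a surface that curves around the particle. A flat disk recovers more than half of this gain. Eq. (1) also limits the reach of an experiment before its geometry is chosen. An instrument that resolves an acceleration $\delta a$ at distance $d$ from all matter cannot detect a symmetron in its ground state if

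$$
\lambda>\frac{0.2078\,\mu^2}{M^2d\,\delta a}\left[1+1.142\,\mu d+\tfrac23(\mu d)^2\right]. \tag{28}
$$

Several questions remain. For $\mu d>0$ we have proved that the bowl is optimal only to the accuracy of (26), and we do not claim that (1) is sharp for $\mu d\gtrsim1$. The nonlinear optimality of the disk assumes axial symmetry. The chameleon bound (14) holds within the electrostatic analogy. Finally, we have treated a classical static field and a test particle at one point. Optimizing the phase accumulated along an atomic trajectory is a natural next problem.

## Appendix A: Corrections to the Electrostatic Analogy

Let $q$ be supported in $1\le r\le2$. Let $\phi$ be its ground state, with $d\sigma=q\phi\,d^3x/4\pi$ and $Q=\int d\sigma$. A superscript 0 denotes the same quantities at $m=0$. Put $\ell=m^2\ln(1/m)$. All estimates below hold as $m\to0$, uniformly in $q$.

Eq. (3) can be written as

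$$
(-\nabla^2+m^2)u=q\phi+N,\qquad N=\tfrac12m^2u^2(3-u),
$$

so that

$$
u(\mathbf x)=\int\frac{e^{-m|\mathbf x-\mathbf y|}}{|\mathbf x-\mathbf y|}\left[d\sigma(\mathbf y)+\frac{N\,d^3y}{4\pi}\right]. \tag{A1}
$$

Since $u(0)\le1$, this gives $Q\le2e^{2m}$. For $r>2$ the function $u$ is subharmonic and tends to zero, so $u\le2/r$. Hence $0\le N\le\frac32m^2\min(1,4/r^2)$. The contribution of $N$ to (A1) is therefore $O(\ell)$ for $r\le2$, and its gradient at the origin is $O(m^2)$.

For bounded $s$ we have $e^{-ms}/s=1/s-m+O(m^2)$, and the derivative of the remainder is also $O(m^2)$. Let $U$ be the Coulomb potential of $\sigma$, and put $e=U-u-mQ$. It follows that

$$
\sup_{r\le2}|e|=O(\ell),\qquad \nabla e(0)=O(m^2). \tag{A2}
$$

Now set $\delta=\phi-(1+mQ)\phi^0$, and let $Z$ be the Coulomb potential of $q\delta/4\pi$. Since $\phi^0+U^0=1$, we have $\delta+Z=e$. Consequently $(-\nabla^2+q)Z=qe$, and the maximum principle gives $|Z|\le\sup_{r\le2}|e|$, however large $q$ may be.

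The function $Z$ is harmonic for $r<1$ and for $r>2$. Hence $\nabla Z(0)$ and the total charge of $Z$, which is $Q-(1+mQ)Q^0$, are both $O(\ell)$. Thus $\delta(0)$ and $\nabla\delta(0)$ are $O(\ell)$, and $Q=Q^0+O(m)$. We conclude that

$$
a=(1+2mQ^0)\,a^0+O(\ell). \tag{A3}
$$

Because the estimate is uniform in $q$, it passes to the perfectly screened bowl. There $Q^0=C_*$ and $a^0=a_0$, which gives (26).

## Appendix B: The Potential of the Bowl

For $0<s,t<\pi$ with $s\neq t$, the Mehler–Dirichlet sums [9] are

$$
\sum_l\cos\!\left[(l+\tfrac12)s\right]P_l(\cos t)=\frac{\Theta(t-s)}{\sqrt{2(\cos s-\cos t)}}, \tag{B1}
$$

$$
\sum_l\sin\!\left[(l+\tfrac12)s\right]P_l(\cos t)=\frac{\Theta(s-t)}{\sqrt{2(\cos t-\cos s)}}, \tag{B2}
$$

where $\Theta$ is the unit step function. For $r=1$ and $t\le\theta$, eqs. (7) and (B1) give

$$
u_\theta=\frac1\pi\int_0^t\frac{\cos(s/2)\,ds}{\sqrt{\sin^2(t/2)-\sin^2(s/2)}}=1.
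$$

The surface charge density is $\sum_l(2l+1)c_lP_l/4\pi$. Integration by parts in (7) gives

$$
(2l+1)c_l=\frac4\pi\cos\frac\theta2\,\sin\!\left[(l+\tfrac12)\theta\right]+\frac2\pi\int_0^\theta\sin\frac s2\,\sin\!\left[(l+\tfrac12)s\right]ds.
$$

By (B2) the density vanishes for $t>\theta$. It is positive for $t<\theta$, with an integrable inverse square root singularity at the rim. Thus (7) is the potential of the conducting bowl.
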